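\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Higher-order equations without small coefficients]{Uniqueness and symmetry of ground states for higher-order equations without small coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness, symmetry and non-degeneracy of ground states for classes of higher-order nonlinear Schr\"odinger and Hartree equations, with no restriction on the size of the higher-order terms. The operators may be anisotropic or have coefficients of both signs. They include every odd Taylor truncation in the pseudo-relativistic Hartree equation, at every speed of light. Choi, Hong and Seok obtained these conclusions for small coefficients. We also show that their ellipticity assumption alone does not allow smallness to be removed. The proof expresses the sharp Sobolev constant through integrals over random graphs, to which we apply the logarithmic Brunn--Minkowski and Gaussian correlation inequalities.
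\end{abstract}

\maketitle

\section{Introduction}

Derivatives of higher order appear whenever a dispersion relation is expanded beyond its quadratic term. In optics, the first correction leads to
\begin{equation}\label{4NLS}
\epsilon^2\Delta^2u-\Delta u+u=|u|^{2k}u .
\end{equation}
In the theory of boson stars, expanding $\sqrt{-c^2\Delta+m^2c^4}-mc^2$ leads to
\begin{equation}\label{star}
\sum_{j=1}^J\frac{(-1)^{j-1}\alpha_j}{m^{2j-1}c^{2j-2}}(-\Delta)^ju+\mu u=\big(|x|^{-1}*|u|^2\big)u\quad\text{in }\R^3,
\end{equation}
where $\alpha_j=\frac{(2j-2)!}{j!(j-1)!2^{2j-1}}$. The symbol is bounded below only when $J$ is odd.

Choi, Hong and Seok \cite{CHS}, following a strategy of Lenzmann \cite{Le}, proved that ground states of such equations are unique and non-degenerate when $\epsilon$ is small or $c$ is large. Less is known away from the second-order limit. For $\epsilon\le\frac12$ the operator in \eqref{4NLS} has a positive Green function. In this range Aceit\'on and Alarc\'on \cite{AA} recently proved uniqueness and non-degeneracy of positive solutions for $d\ge2$ and all subcritical real powers; see also \cite{GP} for $\epsilon=\frac12$ and \cite{AT} for $d=1$. For $\epsilon>\frac12$, real solutions change sign \cite{AA}. Lenzmann and Sok \cite{LS} proved radial symmetry, but not uniqueness, for odd powers and radially increasing symbols of any order. For higher-order Hartree equations we know of no uniqueness result beyond \cite{CHS}.

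Our aim is to remove the smallness assumption without using positivity of solutions. We consider, in $\R^d$ with $d\ge1$,
\begin{align}
P_\epsilon u+u&=|u|^{2k}u, &&k\in\mathbb N,\tag{NLS}\\
P_\epsilon u+u&=\big(|x|^{-\gamma}*|u|^2\big)u, &&0<\gamma<d.\tag{NLH}
\end{align}
As in \cite{CHS}, $P_\epsilon$ has the symbol $\epsilon^{-2}P(\epsilon\xi)$, where $P=|\xi|^2+\sum_{j\ge3}p_j$ is a real polynomial and $p_j$ is homogeneous of degree $j$. We set
\begin{align*}
\cN(u)&=\int|u|^{2k+2}, & n&=2k+2, & \theta&=\tfrac{dk}{k+1} &&\text{for (NLS)},\\
\cN(u)&=\int\big(|x|^{-\gamma}*|u|^2\big)|u|^2, & n&=4, & \theta&=\tfrac\gamma2 &&\text{for (NLH)}.
\end{align*}
Let $M$ be the symbol of $1+P_\epsilon$, and $\|u\|_M^2=\int M|\hat u|^2$. We assume subcriticality:
\begin{equation}\label{sub}
M(\xi)\gtrsim\langle\xi\rangle^{\theta'}\quad\text{for some }\theta'>\theta .
\end{equation}
The nonlinearities in \cite{CHS} have $\theta<2$, and then \eqref{sub} is automatic in our theorems.

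A \emph{ground state} is a minimizer of $\frac12\|u\|_M^2-\frac1n\cN(u)$ among complex-valued $u$ with $\|u\|_M^2=\cN(u)\ne0$. At a real ground state $Q$, the linearized operators act on real functions of finite energy by
\begin{align*}
\cL^-&=P_\epsilon+1-Q^{2k}, & \cL^+v&=\cL^-v-2kQ^{2k}v &&\text{for (NLS)},\\
\cL^-&=P_\epsilon+1-|x|^{-\gamma}*Q^2, & \cL^+v&=\cL^-v-2\big(|x|^{-\gamma}*(Qv)\big)Q &&\text{for (NLH)}.
\end{align*}
We call $Q$ \emph{non-degenerate} if $\Ker\cL^+=\operatorname{span}\{\partial_1Q,\dots,\partial_dQ\}$ and $\Ker\cL^-=\operatorname{span}\{Q\}$.

\begin{thm}[Uniqueness and symmetry for all $\epsilon$]\label{main}
Assume \eqref{sub} and one of the following conditions.
\begin{enumerate}
\item[(i)] $P$ is even and every $p_j$ is convex.
\item[(ii)] $P(\xi)=p(|\xi|)$ has degree greater than $d$, and for all $r>0$,
\[
p'(r)>0,\qquad 1+\frac{rp''(r)}{p'(r)}>\min\Big\{d,\frac{rp'(r)}{p(r)}\Big\}.
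\]
\end{enumerate}
Then, for every $\epsilon>0$, each of \textup{(NLS)} and \textup{(NLH)} has a ground state $Q$ which is unique up to translation and phase shift. It can be chosen smooth, real-valued and even, with $\hat Q>0$. This $Q$ is non-degenerate, and it has the same orthogonal symmetries as $P$.
\end{thm}

Condition (i) covers \eqref{4NLS}, all polynomials in $-\Delta$ with non-negative coefficients, and anisotropic operators such as $-\Delta+\epsilon^2\partial_1^4$. Condition (ii) allows negative coefficients. It holds for $d=1$ whenever $p''>0$, and for $d=2$ whenever $p$ has positive second derivative as a function of $r^2$ (and degree at least four). Note that $Q$ is radial only if $P$ is, so the radial symmetry in \cite[Theorem 1.1]{CHS} has to be understood for radial symbols.

After scaling, \eqref{star} is a case of (NLH) with $\epsilon^2=2\mu/(mc^2)$. For $J\ge3$ its quartic term is negative, and both (i) and (ii) fail. We nevertheless obtain the whole range of parameters.

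\begin{thm}[Truncated pseudo-relativistic equation]\label{rel}
For every odd $J$ and all $m,c,\mu>0$, equation \eqref{star} has a smooth, real-valued, radially symmetric ground state. It is non-degenerate and unique up to translation and phase shift.
\end{thm}

One would like to remove smallness for every operator admitted in \cite{CHS}, that is, whenever $1+P_\epsilon\gtrsim1-\Delta$ uniformly in $\epsilon$. This is impossible, even for radially increasing symbols.

\begin{thm}[Non-uniqueness]\label{counter}
Consider \textup{(NLS)} or \textup{(NLH)} with $\theta<2$. There are a radial, strictly increasing polynomial $P=|\xi|^2+O(|\xi|^4)$ with $P\gtrsim|\xi|^2$, and $\epsilon\in(0,1)$, for which the equation has two ground states not related by translation and phase shift.
\end{thm}

Ground states are, up to a constant factor, the maximizers for
\[
\cC(M)=\sup_{u\ne0}\frac{\cN(u)^{2/n}}{\|u\|_M^2}.
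\]
The proof of Theorems \ref{main} and \ref{rel} studies the dependence of this constant on $M$.
\begin{description}
\item[Step 1] We show that uniqueness and non-degeneracy follow if $\log\cC$ is semiconcave along sufficiently many perturbations of $M$.
\item[Step 2] We identify $\cC(M)$ with the growth rate of integrals over large random graphs, in which each edge carries the weight $1/M$.
\item[Step 3] We decompose the weights into indicators of convex sets. The logarithmic Brunn--Minkowski inequality then gives log-concavity in the logarithms of the radii. This suffices for (i).
\item[Step 4] In the other cases $\log M$ need not be convex in $\log|\xi|$. We integrate the radii one at a time, using a one-dimensional inequality which only requires a bound on an average. For \eqref{star}, this bound comes from a Pohozaev identity, valid approximately on most edges, and from Gaussian correlation.
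\end{description}

\begin{rem}
Step 3 uses the logarithmic Brunn--Minkowski inequality from the recent preprint \cite{OAI}, stated below as Theorem \ref{LBM}. Our conditions on $P$ are sufficient and are not a classification. In particular, terms of odd order and general convex symbols in dimensions $d\ge2$ are not covered.
\end{rem}

\subsection{Notations}
The Fourier transform is unitary. The \emph{slope} of a positive radial function $U$ is $\sigma_U=rU'/U$, where $r=|\xi|$. For $\beta>0$, we write $U\in\cS_\beta$ if $U$ is radial, positive and continuous, $\sigma_U\not\equiv0$ is continuous, bounded and non-negative, and $\min\{\sigma_U,\beta\}$ is non-decreasing in $r$.

We denote by $\cK$ the class of positive mixtures of indicators of closed, origin-symmetric convex sets. It is closed under products and contains the non-negative non-increasing functions of a seminorm, up to null sets.

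The constant $\cC(M)$ is defined for any positive even $M$. It is non-increasing in $M$, and by scaling,
\begin{equation}\label{scale}
\cC\big(e^tM(e^s\,\cdot)\big)=e^{-t-\theta s}\,\cC(M).
\end{equation}

\subsection{Organization of the paper}
Section 2 contains Step 1. Section 3 collects the finite-dimensional inequalities, and Section 4 introduces the graph integrals. In Section 5 we prove a general uniqueness result and deduce Theorem \ref{main}. Theorems \ref{rel} and \ref{counter} are proved in Sections 6 and 7. The appendix contains elementary estimates for the symbol in \eqref{star}.

\section{Ground states, and a criterion for uniqueness}

In this section $M$ is an even polynomial satisfying \eqref{sub}. Let $\Lambda(u_1,\dots,u_n)$ be $\int u_1\cdots u_n$ for (NLS) and $\int(|x|^{-\gamma}*(u_1u_2))u_3u_4$ for (NLH). With $q=2d/(d-\theta)$, the H\"older, Hardy--Littlewood--Sobolev and Sobolev inequalities give
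\begin{equation}\label{multi}
|\Lambda(u_1,\dots,u_n)|\lesssim\prod\|u_i\|_{L^q}\lesssim\prod\|u_i\|_{\dot H^{\theta/2}}.
\end{equation}
Moreover, $\Lambda=\int\prod\hat u_i(\xi_i)\,d\varpi$. Here $\varpi$ is a positive multiple of Lebesgue measure on $\{\xi_1+\dots+\xi_n=0\}$, weighted by $|\xi_1+\xi_2|^{\gamma-d}$ for (NLH). The integral converges absolutely by \eqref{multi}.

The next proposition uses the Fourier-space arguments of \cite{LS,BLS}.

\begin{prop}[Existence and Fourier positivity]\label{pos}
Ground states exist and lie in every $H^s$. After a translation and a phase shift, each ground state $Q$ has an even, positive Fourier transform. For such $Q$, $\Ker\cL^-=\operatorname{span}\{Q\}$, and the odd part of $\Ker\cL^+$ is spanned by the $\partial_jQ$.
\end{prop}

\begin{proof}
Existence follows as in \cite[Proposition 2.1]{CHS}. By \eqref{sub} and Lions' lemma, a normalized maximizing sequence has a weak limit $u\ne0$ after translations and extraction of a subsequence. With $t=\|u\|_M^2$, the Brezis--Lieb lemma gives $1\le t^{n/2}+(1-t)^{n/2}$. Hence $t=1$ and the convergence is strong.

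If $Q\in H^{s+\theta/2}$ with $s\ge0$, then \eqref{multi} and the bound $\langle\xi_1\rangle^s\lesssim\sum_{i\ge2}\langle\xi_i\rangle^s$ on the support of $\varpi$ put the nonlinearity in $H^{s-\theta/2}$. Thus $Q$ gains $\theta'-\theta$ derivatives, and we iterate.

Choose the phase so that $Q=u+iv$ is positive at some point. We have $\|Q\|_M^2=\|u\|_M^2+\|v\|_M^2$, while $\cN(Q)^{2/n}$ is a strictly convex norm of $u^2+v^2$. Maximality forces $v^2$ to be a multiple of $u^2$, so $v=0$.

Now $g=|\hat Q|$ is even, and $\check g$ is a ground state because $\varpi\ge0$. Its equation reads
\begin{equation}\label{EL}
Mg=W*g,
\end{equation}
where $W$ is a positive multiple of $(g*g)^{*k}$ or of $|\xi|^{\gamma-d}(g*g)$. Since $W$ is bounded below by a positive constant near $0$, $g$ is locally bounded below on a neighbourhood of fixed radius of its support. Hence this holds on all of $\R^d$.

Put $z=\hat Q/g$. The equality $\cN(Q)=\cN(\check g)$ gives $\prod z(\xi_i)=1$ for $\varpi$-almost every point. Therefore $z(\xi_1)z(\xi_2)$ depends only on $\xi_1+\xi_2$, that is, $\nabla z\otimes z=z\otimes\nabla z$ in distributions. So $z$ is a constant multiple of $e^{-ix_0\cdot\xi}$, and we may assume $\hat Q=g$.

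By \eqref{EL},
\[
\langle\cL^-v,v\rangle=\frac12\iint W(\xi-\xi')g(\xi)g(\xi')\Big|\frac{\hat v}{g}(\xi)-\frac{\hat v}{g}(\xi')\Big|^2d\xi\,d\xi',
\]
which identifies $\Ker\cL^-$. If $v$ is real and odd, write $\hat v=i\psi g$ with $\psi$ real and odd. Every marginal of $\prod g(\xi_i)\,d\varpi$ equals $Mg^2$, and hence
\[
\langle\cL^+v,v\rangle=\frac1n\int\Big(\sum_i\psi(\xi_i)\Big)^2\prod_ig(\xi_i)\,d\varpi .
\]
If this vanishes, $\psi(\xi_1)+\psi(\xi_2)$ depends only on $\xi_1+\xi_2$, so $\psi$ is linear. Conversely, $\cL^+\partial_jQ=0$ by differentiating the equation.
\end{proof}

\begin{prop}[Criterion]\label{crit}
Let $A\ge1$ be even and continuous. Suppose that for every unit vector $\omega$ and every real even $f\in C_c^\infty(\R\setminus\{0\})$, the function $\phi(\xi)=f(\xi\cdot\omega)/A(\xi)$ satisfies
\begin{equation}\label{semi}
\cC(Me^{\lambda\phi})\,\cC(Me^{-\lambda\phi})\le e^{O(\lambda^2)}\cC(M)^2\quad\text{as }\lambda\to0 .
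\end{equation}
Then there is exactly one ground state $Q$ with even, positive Fourier transform. It is non-degenerate and has the same orthogonal symmetries as $M$.
\end{prop}

\begin{proof}
Put
\[
\mathcal D(u)=\log\frac{\cC(M)\|u\|_M^2}{\cN(u)^{2/n}},\qquad\langle\phi\rangle_u=\frac{\int\phi M|\hat u|^2}{\|u\|_M^2}.
\]
Testing with $u$ gives $\log\cC(Me^{\lambda\phi})\ge\log\cC(M)-\mathcal D(u)-\lambda\langle\phi\rangle_u-O(\lambda^2)$. Adding the same inequality for $(\tilde u,-\lambda)$ and using \eqref{semi}, we get
\begin{equation}\label{stab}
\lambda\big(\langle\phi\rangle_{\tilde u}-\langle\phi\rangle_u\big)\le\mathcal D(u)+\mathcal D(\tilde u)+O(\lambda^2),
\end{equation}
uniformly in $u$ and $\tilde u$.

An even function $h\in L^1$ with $\int\phi h=0$ for all these $\phi$ is zero. Indeed, all one-dimensional marginals of $h/A$ vanish, and so does its Fourier transform. For two ground states $Q,\tilde Q$, letting $\lambda\to0^\pm$ in \eqref{stab} thus gives $|\hat Q|=|\hat{\tilde Q}|$. This proves uniqueness, and so $Q$ inherits the symmetries of $M$. The converse follows from \eqref{EL}.

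Let $v\in\Ker\cL^+$ be even. Since $\cL^+Q=-(n-2)M(-i\nabla)Q$, we have $\int M\hat Q\hat v=0$. Hence
\[
\cN(Q+tv)=\|Q\|_M^2+\tfrac n2t^2\|v\|_M^2+O(t^3),
\]
and $\mathcal D(Q+tv)=O(|t|^3)$. Apply \eqref{stab} to $Q$ and $Q+tv$ with $\lambda=\pm|t|^{3/2}$. As $t\to0$, we find $\int\phi M\hat Q\hat v=0$ for all $\phi$, so $v=0$. Proposition \ref{pos} gives the rest.
\end{proof}

\section{Log-concavity and correlation estimates}

We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. We also use the following inequality, conjectured by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}.

\begin{thm}[Logarithmic Brunn--Minkowski inequality \cite{OAI}]\label{LBM}
Let $\Omega_0,\Omega_1\subset\R^N$ be origin-symmetric convex bodies with support functions $h_0,h_1$, and let $0\le\tau\le1$. Then
\[
\big|\{x:\ x\cdot v\le h_0(v)^{1-\tau}h_1(v)^\tau\text{ for all }v\in S^{N-1}\}\big|\ge|\Omega_0|^{1-\tau}|\Omega_1|^\tau .
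\]
\end{thm}

The next lemma is a form of the link with the (B)-property found by Saroglou \cite{Sa}.

\begin{lem}\label{B}
Let $\|\cdot\|_i$ be finitely many non-zero seminorms on $\R^N$ whose sum is a norm. Let $\Psi_i(t,z)\in(-\infty,\infty]$ be jointly convex, non-decreasing in $t\in\R$, and tend to $\infty$ as $t\to\infty$. Then $\int\exp\big(-\sum_i\Psi_i(\log\|x\|_i,z)\big)dx$ is log-concave in $z$.
\end{lem}

\begin{proof}
Let $\Omega_t=\{x:\|x\|_i\le e^{t_i}\text{ for all }i\}$. If $x\cdot v\le\|x\|_i$ for all $x$, the support function of $\Omega_t$ at $v$ is at most $e^{t_i}$. Hence the set formed from $\Omega_t$ and $\Omega_{t'}$ in Theorem \ref{LBM} lies in $\Omega_{(1-\tau)t+\tau t'}$. So $|\Omega_t|$ is log-concave, and it is non-decreasing in each $t_i$.

The functions $t_i(s_i,z)=\sup\{t:\Psi_i(t,z)\le s_i\}\in[-\infty,\infty)$ are concave. Our integral equals $\int|\Omega_{t(s,z)}|e^{-\sum s_i}ds$, and Pr\'ekopa's theorem applies.
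\end{proof}

For $U\in\cS_\beta$, let $\nu_U(t)$ be the value of $\sigma_U/U$ at $r=e^t$. Since $U\to\infty$ at infinity,
\begin{equation}\label{layer}
\frac1{U(\xi)}=\int\mathbf 1_{\{|\xi|\le e^t\}}\,\nu_U(t)\,dt .
\end{equation}
Although $\nu_U$ may be far from log-concave, integration against it can preserve log-concavity.

\begin{lem}[Integration of one radius]\label{one}
Let $U\in\cS_\beta$. Let $F(t,z)>0$ be bounded and log-concave for $t\in\R$ and $z$ in an open convex set, with $0\le\partial_tF\le dF$ and $F(-\infty,z)=0$. If
\begin{equation}\label{avg}
\int\partial_tF\,\nu_U\,dt<\beta\int F\nu_U\,dt\quad\text{for every }z,
\end{equation}
then $\int F\nu_U\,dt$ is log-concave in $z$.
\end{lem}

\begin{proof}
Restrict $z$ to a compact segment, extend $F$ by zero, and convolve in $(t,z)$ with a Gaussian of small variance. This preserves \eqref{avg}. Indeed, the difference of its two sides is continuous on the segment, and it changes uniformly little under small shifts in $t$, because $\beta F-\partial_tF$ is bounded and $\nu_U\in L^1$. We may therefore assume that $F$ is smooth with bounded derivatives and that $\ell=\log F$ has bounded Hessian.

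Fix $z$, and regard $\sigma=\sigma_U$ and $G=1/U$ as functions of $t$, so that $\nu_U=\sigma G=-G'$. Let $\rho$ be the probability density proportional to $F\nu_U$, and let $\vartheta=\int\ell_t\rho<\beta$. We claim that
\begin{equation}\label{flux}
\int_t^\infty(\vartheta-\ell_t)\rho\le\rho(t).
\end{equation}
Put $\psi=(\vartheta-\sigma)G$. Integration by parts shows that $\int F_t\psi=0$, and that \eqref{flux} is equivalent to
\[
F(t)\psi(t)+\int_t^\infty F_t\psi\le0 .
\]
The positive part $\psi_+=(\vartheta-\min\{\sigma,\beta\})_+G$ is non-increasing. If $\psi(t)\le0$, then $\psi\le0$ on $[t,\infty)$, and the inequality holds. If $\psi(t)>0$, then $\psi\ge\psi(t)$ on $(-\infty,t]$, so
\[
\int_t^\infty F_t\psi=-\int_{-\infty}^tF_t\psi\le-F(t)\psi(t).
\]
This proves \eqref{flux}.

Hoeffding's formula states that $\operatorname{Cov}_\rho(f,h)=\iint H(s,t)f'(s)h'(t)\,ds\,dt$, where $H(s,t)=\int_{-\infty}^{s\wedge t}\rho\int_{s\vee t}^\infty\rho$. The left side of \eqref{flux} is thus $\int H(s,t)|\ell_{tt}(s)|\,ds$. Concavity gives $\ell_{tz}^2\le\ell_{tt}\ell_{zz}$. By the symmetry of $H$ and the arithmetic--geometric mean inequality,
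\[
\operatorname{Var}_\rho(\ell_z)\le\iint H(s,t)|\ell_{tt}(s)|\,|\ell_{zz}(t)|\,ds\,dt\le\int|\ell_{zz}|\rho .
\]
Hence $\partial_z^2\log\int F\nu_U=\int\ell_{zz}\rho+\operatorname{Var}_\rho(\ell_z)\le0$.
\end{proof}

The last lemma adapts an argument of Eskenazis, Nayar and Tkocz \cite{ENT} to dependent mixing variables.

\begin{lem}[Correlation]\label{corr}
Let a probability measure on $\R^N$ have density proportional to $e^{-q_0(x)}\prod_i\int e^{-\tau_iq_i(x)}\kappa_i(d\tau_i)$. Here $q_0$ is a positive definite quadratic form, the finitely many forms $q_i$ are positive semidefinite, and the $\kappa_i$ are finite positive measures on $(0,\infty)$. Then $\E[HH']\ge\E[H]\,\E[H']$ for $H,H'\in\cK$.
\end{lem}

\begin{proof}
Given $\tau=(\tau_i)$, the measure is a centered Gaussian with form $q_\tau=q_0+\sum\tau_iq_i$. Symmetric convex sets are positively correlated under such measures by Royen's theorem \cite{Ro}, so $\E[HH'|\tau]\ge\E[H|\tau]\,\E[H'|\tau]$. Both factors are non-decreasing in $\tau$, since the Gaussian measure of a symmetric convex set increases when the covariance decreases (Anderson's inequality).

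The law of $\tau$ has density proportional to $(\det q_\tau)^{-1/2}$ with respect to $\prod\kappa_i$. The mixed second derivatives of its logarithm are $\frac12\operatorname{tr}(q_\tau^{-1}q_iq_\tau^{-1}q_j)\ge0$. Under this condition, non-decreasing functions of $\tau$ are positively correlated, by the FKG inequality \cite{KR}.
\end{proof}

\section{Graph integrals}

Let $X$ be a Euclidean space, and regard $0\le T\in L^2(X^n)$ as an $n$-linear form on $L^2(X;\mathbb C)$. Taking suprema over unit vectors, put
\[
r(T)=\sup|T(h,\dots,h)|\le\|T\|_*=\sup|T(h_1,\dots,h_n)| .
\]
For $L\in\mathbb N$, $E=nL$ and a permutation $\pi$ of $\{1,\dots,E\}$, define
\[
Z_\pi(T)=\int_{X^E}T^{\otimes L}(\xi_1,\dots,\xi_E)\,T^{\otimes L}(\xi_{\pi(1)},\dots,\xi_{\pi(E)})\,d\xi .
\]
This is an integral over a bipartite graph with $2L$ vertices and $E$ edges. We write $\Av$ for the average over $\pi$. For two kernels, let $(T\boxtimes T')(\xi,\xi')=T(\xi)T'(\xi')$, a kernel on $(X\times X')^n$.

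The following lemma combines two classical devices: recovering the supremum of a polynomial from its powers (see \cite{Ba}), and tensorization for positive kernels (see \cite{Be}).

\begin{lem}\label{growth}
We have $\Av Z_\pi(T)=r(T)^{2L}e^{o(L)}$ as $L\to\infty$. Moreover,
\[
Z_\pi(T\boxtimes T')=Z_\pi(T)Z_\pi(T'),\qquad r(T)r(T')\le r(T\boxtimes T')\le\|T\boxtimes T'\|_*\le\|T\|_*\|T'\|_* .
\]
\end{lem}

\begin{proof}
Let $\Sym$ be the orthogonal projection onto symmetric tensors. Then $\Av Z_\pi(T)=\|\Sym T^{\otimes L}\|^2$, and pairing with $h^{\otimes E}$ bounds this below by $r(T)^{2L}$.

Given $\varrho>0$, choose an orthogonal projection $\Pi$ of finite rank $N$ such that $T_0=\Pi^{\otimes n}T$ satisfies $\|T-T_0\|\le\varrho$. By Schur's lemma, the average of the projections onto $h^{\otimes nj}$ over the unit sphere of $\mathbb C^N$ equals $\Sym$ divided by its rank. This rank is at most $(E+1)^N$ for $j\le L$. Hence $\|\Sym T_0^{\otimes j}\|\le(E+1)^{N/2}r(T)^j$, and the binomial formula gives
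\[
\|\Sym T^{\otimes L}\|\le(E+1)^{N/2}(r(T)+\varrho)^L .
\]
This proves the first assertion. For the last inequality, integrate in $\xi$ first:
\[
|(T\boxtimes T')(h_1,\dots,h_n)|\le\|T\|_*\int T'(\xi')\prod_i\|h_i(\cdot,\xi_i')\|\,d\xi'\le\|T\|_*\|T'\|_* .
\]
The remaining statements are immediate.
\end{proof}

To obtain $L^2$ kernels we regularize. For $0<\eta<1$, define $\cN_\eta$ and $\Lambda_\eta$ by multiplying each argument of $\cN$ and $\Lambda$ by $e^{-\eta|x|^2}$. For (NLH), we also replace $|x|^{-\gamma}=c_\gamma\int_0^\infty e^{-\tau|x|^2}\tau^{\gamma/2-1}d\tau$ by the same integral $w_\eta$ over $[\eta,1/\eta]$. Then $\Lambda_\eta=\int\Gamma_\eta\prod\hat u_i(\xi_i)\,d\xi$, where $\Gamma_\eta$ is a positive multiple of
\[
e^{-|\xi_1+\dots+\xi_n|^2/(4n\eta)}\qquad\text{or}\qquad\int e^{-(|\xi_1+\xi_2-\zeta|^2+|\xi_3+\xi_4+\zeta|^2)/(8\eta)}\,\hat w_\eta(\zeta)\,d\zeta .
\]
For even $M$ with $\inf M>0$, set
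\[
T_M=\Gamma_\eta\prod_i\big(M(\xi_i)e^{\eta|\xi_i|^2}\big)^{-1/2},\qquad\cC_\eta(M)=\sup_{u\ne0}\frac{\cN_\eta(u)^{2/n}}{\int Me^{\eta|\xi|^2}|\hat u|^2},
\]
and write $Z_\pi(M)=Z_\pi(T_M)$. By monotone convergence and the density of compactly supported $\hat u$, we have $\cC_\eta(M)\uparrow\cC(M)$ as $\eta\downarrow0$.

Since $w_\eta$ is positive and positive definite, the H\"older and Cauchy--Schwarz inequalities give
\begin{equation}\label{holder}
|\Lambda_\eta(u_1,\dots,u_n)|\le\prod\cN_\eta(u_i)^{1/n}.
\end{equation}
Real functions suffice in the definition of $\cC_\eta$, because $\cN_\eta(u)^{2/n}$ is a norm of $|u|^2$. Therefore $r(T_M)=\|T_M\|_*=\cC_\eta(M)^{n/2}$. For finitely many symbols $M_j$, Lemma \ref{growth} now gives
\begin{equation}\label{moments}
\Av\prod_jZ_\pi(M_j)=\Big(\prod_j\cC_\eta(M_j)\Big)^Ee^{o(E)} .
\end{equation}

Let $B=(1+\kappa|\xi|^2)^a$ with $\kappa>0$ and $a\ge0$. We denote by $\E_\pi$ the expectation whose density is the normalized integrand of $Z_\pi(B)$, in the variables $\xi_e$ and, for (NLH), the $2L$ variables $\zeta$. Since $1/B$ and $\hat w_\eta$ are Gaussian mixtures, Lemma \ref{corr} applies to $\E_\pi$.

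For a ground state with symbol $B$, the Pohozaev identity says that $\sigma_B$ has mean $\theta$ under $B|\hat Q|^2$. The next lemma is a version of this for individual edges.

\begin{lem}[Pohozaev identity on most edges]\label{poho}
Suppose that $2a>\theta$, and let $Y_\pi=\sum_e(\E_\pi\sigma_B(\xi_e)-\theta)^2$. There is $K$, independent of $\eta$, such that for $\tau>0$ and any symbols $M_\pm$ as above,
\[
\Av\big[Z_\pi(M_+)Z_\pi(M_-)Z_\pi(B)^2e^{\tau Y_\pi}\big]\le\big(e^{K\tau^2}\cC_\eta(M_+)\cC_\eta(M_-)\cC(B)^2\big)^Ee^{o(E)} .
\]
\end{lem}

\begin{proof}
Put $y=\sigma_B-\theta$ and $S(\xi,\xi')=T_B(\xi)T_B(\xi')\prod_ie^{\tau y(\xi_i)y(\xi_i')/2}$. Jensen's inequality for two independent samples gives $Z_\pi(S)\ge Z_\pi(B)^2e^{\tau Y_\pi}$.

Since $r\sigma_B'$ is bounded, $B(e^{-s}\xi)\le B(\xi)e^{-s\sigma_B(\xi)+K's^2}$ for all real $s$. By \eqref{scale}, it follows that $\cC(Be^{-sy})\le e^{K's^2}\cC(B)$.

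For fixed $\xi'$, the $i$-th argument of $S$ carries the symbol $Be^{-s_iy}$ with $s_i=\tau y(\xi_i')$, and $y$ is bounded. Integrating first in $\xi$ by \eqref{holder}, and then in $\xi'$, we get $\|S\|_*\le(e^{K\tau^2}\cC(B)^2)^{n/2}$. Now apply Lemma \ref{growth} to $T_{M_+}\boxtimes T_{M_-}\boxtimes S$.
\end{proof}

\section{Uniqueness}

\begin{prop}[Uniqueness for factorized symbols]\label{general}
Let $M$ be an even polynomial satisfying \eqref{sub}. Suppose that $M=A^\delta BUV$, where $\delta>0$ and:
\begin{enumerate}
\item[(a)] $A=1+\kappa|\xi|^2+\sum_jp_j$, with $\kappa>0$ and finitely many even convex homogeneous polynomials $p_j$ of positive degree;
\item[(b)] $U=1$ or $U\in\cS_d$;
\item[(c)] either $B=V=1$, or $B=(1+\kappa|\xi|^2)^a$ with $2a>\theta$, and $V\in\cS_\beta$ is comparable to a power $\tilde V$ of $1+|\xi|^2$ and satisfies $\theta\sigma_V\le\beta'\sigma_B$ for some $0<\beta'<\beta$.
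\end{enumerate}
Then \eqref{semi} holds, and hence so does the conclusion of Proposition \ref{crit}.
\end{prop}

\begin{proof}
\emph{Step 1. The perturbation.} Given $f$ and $\omega$, put $y=\xi\cdot\omega$, $\tilde f(y)=f(y)/(\delta(1+\kappa y^2))$, and
\[
A_\lambda=(1+\kappa y^2)e^{\lambda\tilde f(y)+K_0\lambda^2}+\kappa|\xi-y\omega|^2+\sum_jp_j,\qquad M_\lambda=A_\lambda^\delta BUV .
\]
The first two derivatives of $\log(1+\kappa e^{2t})$ are positive, and $\tilde f(e^t)$ has compact support. We can thus fix $K_0$ large and $\lambda_0$ small so that
\[
\log(1+\kappa e^{2t})+\lambda\tilde f(e^t)+K_0\lambda^2
\]
is increasing in $t$ and jointly convex for $|\lambda|<\lambda_0$. We have $M_\lambda=Me^{\lambda\phi+O(\lambda^2)}$ uniformly in $\xi$, so it suffices to prove
\begin{equation}\label{goal}
\cC(M_\lambda)\cC(M_{-\lambda})\le\cC(M)^2 .
\end{equation}

\emph{Step 2. A fixed graph.} Fix $\eta$ and $\pi$. In the second case of (c), call an edge $e$ \emph{good} if $\beta'\E_\pi\sigma_B(\xi_e)<\beta\theta$, and \emph{bad} otherwise. In the first case, call all edges good. Let $\tilde Z_\pi(\lambda)$ be $Z_\pi(M_\lambda)$ with $V$ replaced by $\tilde V$ on the bad edges. We claim that $\tilde Z_\pi$ is log-concave.

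Decompose each non-trivial factor $1/U$, and each remaining non-trivial factor $1/V$, by \eqref{layer}. First keep all the radii $e^t$ fixed. Write
\[
A_\lambda^{-\delta}=\mathrm{const}\int e^{\delta s}\exp(-e^sA_\lambda)\,ds,
\]
and likewise for $1/B$ and $1/\tilde V$. The function $\hat w_\eta(\zeta)$ is also an integral of $\exp(-e^s|\zeta|^2)$ against a log-concave weight in $s$. Every $p_j$ is a power of a seminorm. By Step 1, Lemma \ref{B} applies with $\lambda$ and all variables $s$ and $t$ as parameters. After integrating the variables $s$, we have a positive bounded function which is log-concave in $\lambda$ and the variables $t$.

We now integrate the variables $t$ one at a time. At each stage, the current function has the form
\[
F(t,z)=Z_\pi(B)\,\E_\pi\big[H_z\mathbf 1_{\{|\xi_e|\le e^t\}}\big],\qquad H_z\in\cK,
\]
where $z$ collects $\lambda$ and the other variables not yet integrated. Apart from the factor $e^{-\eta|\xi_e|^2}$, the density of $H_z\E_\pi$ belongs to $\cK$. By Pr\'ekopa's theorem, the marginal in $\xi_e$ of this element of $\cK$ is non-increasing along rays. Therefore $0\le\partial_tF<dF$, which gives \eqref{avg} for a factor $U$.

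For a factor $V$, the edge $e$ is good. Both $H=H_z/V(\xi_e)$ and $2a-\sigma_B(\xi_e)$ belong to $\cK$. By Lemma \ref{corr},
\[
\E_\pi[H\sigma_V(\xi_e)]\le\frac{\beta'}\theta\E_\pi[H\sigma_B(\xi_e)]\le\frac{\beta'}\theta\E_\pi[H]\,\E_\pi[\sigma_B(\xi_e)]<\beta\,\E_\pi[H].
\]
This is \eqref{avg} for $V$. Lemma \ref{one} thus preserves log-concavity at every stage, which proves the claim.

\emph{Step 3. Averaging.} If $B=V=1$, then $Z_\pi(M_\lambda)Z_\pi(M_{-\lambda})\le Z_\pi(M)^2$, and \eqref{goal} follows from \eqref{moments} on letting $\eta\to0$.

Otherwise, each bad edge contributes at least $\theta^2(\beta/\beta'-1)^2$ to $Y_\pi$. Since $V$ and $\tilde V$ are comparable, Step 2 gives
\[
Z_\pi(M_\lambda)Z_\pi(M_{-\lambda})\le e^{K_1Y_\pi}Z_\pi(M)^2,
\]
with $K_1$ independent of $\eta$, $L$ and $\pi$. Let $\varrho,\tau>0$. Distinguishing whether or not $Y_\pi\le\varrho E$, we get
\[
Z_\pi(M_\lambda)Z_\pi(M_{-\lambda})\le e^{K_1\varrho E}Z_\pi(M)^2+e^{\tau(Y_\pi-\varrho E)}Z_\pi(M_\lambda)Z_\pi(M_{-\lambda}).
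\]
Multiply by $Z_\pi(B)^2$, average over $\pi$, take $E$-th roots and let $L\to\infty$. With $\Xi_\eta=\cC_\eta(M_\lambda)\cC_\eta(M_{-\lambda})$, formula \eqref{moments} and Lemma \ref{poho} yield
\[
\Xi_\eta\le\max\Big\{e^{K_1\varrho}\cC_\eta(M)^2,\ e^{K\tau^2-\tau\varrho}\,\frac{\cC(B)^2}{\cC_\eta(B)^2}\,\Xi_\eta\Big\}.
\]
Fix $\tau<\varrho/K$. For small $\eta$ the second entry is less than $\Xi_\eta$, so $\Xi_\eta\le e^{K_1\varrho}\cC_\eta(M)^2$. Letting $\eta\to0$ and then $\varrho\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{pos} and \ref{general}, it is enough to factorize $M$. In case (i), take $A=M$ and $\delta=B=U=V=1$.

Condition (ii) is scale invariant, so it holds for $p_\epsilon=M-1$. We have $0<\sigma_M<rp_\epsilon'/p_\epsilon$ and $r\sigma_M'=\sigma_M(1+rp_\epsilon''/p_\epsilon'-\sigma_M)$. Hence
\begin{equation}\label{slope}
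\sigma_M'(r)>0\quad\text{whenever }r>0\text{ and }\sigma_M(r)\le d .
\end{equation}
Since $\sigma_M\to\deg M>d$, there is $r_1$ with $\sigma_M'>0$ on $(0,r_1]$ and $\inf_{r\ge r_1}\sigma_M>d$. Also $\sigma_M'\gtrsim r$ near $0$. Take $A=1+|\xi|^2$ and $B=V=1$. For small $\delta$, the slope of $U=M/A^\delta$ increases from $0$ on $(0,r_1]$ and exceeds $d$ afterwards. Thus $U\in\cS_d$.
\end{proof}

\section{Proof of Theorem \ref{rel}}

Here $d=3$ and $\theta=\frac12$. The case $J=1$ is covered by Theorem \ref{main}, so let $J\ge3$. By scaling, we may take $m=c=1$ with $\mu>0$ arbitrary. Put
\[
s=|\xi|^2,\qquad y=\sqrt{1+s},\qquad b=1-\mu,\qquad D=s\frac{d}{ds},
\]
so that $M=\mu+\sum_{j=1}^J(-1)^{j-1}\alpha_js^j$. By \eqref{MR} below, $M\ge y-b$, and \eqref{sub} holds.

If $b\le0$, Lemma \ref{app}(1) gives \eqref{slope}, and we factorize $M$ as in the preceding proof.

Let $0<b<1$, and set
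\[
A=1+\frac{s}{1-b^2},\qquad X=\frac{s}{s+1-b^2},\qquad v=\frac{bX}{y}.
\]
Then $\sigma_A=2X$. We take
\[
\delta=0.02,\qquad B=A^{0.48},\qquad\sigma_V(s)=v(\min\{s,1\}),\quad V(0)=1,\qquad U=\frac{M}{A^{1/2}V}.
\]
Lemma \ref{app}(2) shows that $U\in\cS_3$, so it remains to check (c).

The function $V$ is comparable to $(1+s)^{v(1)/2}$. Since $\sigma_V\le bX$ and $\sigma_B=0.96X$, we may take $\beta'=b/1.92$ and $\beta=0.53\,b>\beta'$. The function
\[
D\log v=1-X-\frac{s}{2y^2}
\]
is decreasing. If it is non-negative at $s=1$, then $\sigma_V$ is non-decreasing. Otherwise $X(1)>\frac34$, and $\sigma_V$ increases to its maximum and then stays at or above $v(1)>3b/(4\sqrt2)>\beta$. In both cases $V\in\cS_\beta$. Propositions \ref{pos} and \ref{general} complete the proof. \qed

\section{Proof of Theorem \ref{counter}}

For small $\delta>0$, let $P^\delta=\min\{s,1+\delta s\}$, where $s=|\xi|^2$. Choose a polynomial $P=s+O(s^2)$ in $s$ with
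\[
\frac{dP}{ds}\ge\frac{dP^\delta}{ds}\quad(s\ge0),\qquad P\le(1+\delta)P^\delta\quad(s\le\delta^{-2}).
\]
To construct it, take a continuous majorant $\psi$ of the step function $dP^\delta/ds$ which differs from it only on a very short interval. Approximate $(\psi-1)/s$ closely from above on $[0,2\delta^{-2}]$ by a polynomial $h$, and let $dP/ds=1+sh(s)+(2\delta^2s/3)^N$ with $N$ large. In particular $P\ge P^\delta\ge\delta|\xi|^2$.

By scaling, we may work with $M=\epsilon^2+P$. Let $\epsilon^{2-\theta}=\tau\delta^{\theta/2}$ with $\tau\in[\frac12,2]$, and put $\cC_0=\cC(1+|\xi|^2)$. Below, $o(1)$ refers to $\delta\to0$ and is uniform in $\tau$. By \eqref{scale},
\[
\cC(\epsilon^2+|\xi|^2)=\delta^{-\theta/2}\cC_0/\tau,\qquad\cC(1+\delta|\xi|^2)=\delta^{-\theta/2}\cC_0 .
\]
Testing with dilates of functions with compactly supported Fourier transform gives
\[
\delta^{\theta/2}\cC(M)\ge\cC_0\max\{1/\tau,1\}-o(1).
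\]

Let $u$ be a maximizer with $\|u\|_M^2=\delta^{\theta/2}$. Split it into the parts $u_1$ and $u_2$ with frequencies $|\xi|\le1$ and $|\xi|>1$, and let $\rho=\|u_1\|_M^2/\|u\|_M^2$. On these regions, $M\ge\epsilon^2+|\xi|^2$ and $M\ge(1+\delta|\xi|^2)/(1+\delta)$, respectively. Hence
\[
\cN(u_1)^{2/n}\le\cC_0\rho/\tau,\qquad\cN(u_2)^{2/n}\le(1+\delta)\cC_0(1-\rho),
\]
and both parts are bounded in $\dot H^{\theta/2}\subset L^q$.

Choose $q_-<q<q_+$ close to $q$ with $1/q_-+1/q_+=2/q$. Bernstein's inequality bounds $u_1$ in $L^{q_+}$. Since $\|u_2\|_{L^2}\to0$, interpolation gives $u_2\to0$ in $L^{q_-}$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, all mixed terms in $\cN(u_1+u_2)$ tend to zero. Therefore
\[
\max\{1/\tau,1\}^{n/2}\le(\rho/\tau)^{n/2}+(1-\rho)^{n/2}+o(1).
\]

Fix $\delta$ small, so that also $\epsilon<1$. As $n\ge4$, this inequality excludes $\rho=\frac12$ for every $\tau$. It forces $\rho>\frac12$ when $\tau=\frac12$, and $\rho<\frac12$ when $\tau=2$.

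Consider the set of $\tau$ admitting a maximizer with $\rho\ge\frac12$, and the set admitting one with $\rho\le\frac12$. Both are closed, by the compactness of maximizing sequences in the proof of Proposition \ref{pos}. They are non-empty and cover $[\frac12,2]$, so they intersect. At a common point there are two ground states with different values of $\rho$, which is invariant under translation and phase shift. \qed

\appendix

\section{Slope estimates for the operators in \eqref{star}}

\begin{lem}\label{app}
In the notation of Section 6:
\begin{enumerate}
\item if $b\le0$, then $D\sigma_M>0$ wherever $\sigma_M\le3$;
\item if $0<b<1$, then $U\in\cS_3$.
\end{enumerate}
\end{lem}

\begin{proof}
The beta integral gives $\alpha_{j+1}=\int_0^1x^j\,d\kappa$, where $d\kappa=\pi^{-1}\sqrt{(1-x)/x}\,dx$. Hence $y-1=\int s(1+sx)^{-1}d\kappa$. Since $J$ is odd,
\begin{equation}\label{MR}
M=(y-b)+R,\qquad R=\int_0^1\frac{s^{J+1}x^J}{1+sx}\,d\kappa>0 .
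\end{equation}
Put $\varsigma_0=D\log(y-b)$, $\varsigma_1=D\log R$, $h=\varsigma_1-\varsigma_0$ and $w=R/M$. Then
\[
\tfrac12\sigma_M=\varsigma_0+wh,\qquad Dw=w(1-w)h .
\]
The integrand of $R$ satisfies $D\log\ge J+y^{-2}$ and $D^2\log\ge-\frac14$. Both bounds pass to positive mixtures. Together with a direct computation for $\varsigma_0$, this gives
\begin{equation}\label{bounds}
\varsigma_1\ge J+y^{-2},\qquad D\varsigma_1\ge-\tfrac14,\qquad D\varsigma_0=\varsigma_0\Big(1-\frac{s}{2y^2}-\varsigma_0\Big)\le\tfrac14 .
\end{equation}

(1) Here $0<\varsigma_0\le s/(2y^2)<\frac12$, so $D\varsigma_0>0$. If $\sigma_M\le3$, then $(1-w)h=\varsigma_1-\frac12\sigma_M\ge\frac32$, and so $h\ge\frac32$. Thus
\[
\tfrac12D\sigma_M=(1-w)D\varsigma_0+w\big[(1-w)h^2+D\varsigma_1\big]>0 .
\]

(2) Here $2\varsigma_0=X+v\le1+1/y$, and $\sigma_U=2wh+v-\sigma_V$. This function is bounded and continuous, and it vanishes at $0$. It suffices to show that $D\sigma_U>0$ wherever $\sigma_U\le3$ and $s\ne1$. Put $\Theta=(1-w)h^2$. By \eqref{bounds},
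\begin{gather}
h\ge J-\tfrac12+y^{-2}-\tfrac1{2y}\ge J-0.6\ge2.4,\label{h}\\
\tfrac12D\sigma_U\ge w\big(\Theta-\tfrac12\big)+\tfrac12D(v-\sigma_V).\label{DU}
\end{gather}

If $s<1$, then $v=\sigma_V$ and $wh\le\frac32$. So $\Theta\ge0.9\cdot2.4$, and \eqref{DU} is positive.

Let $s>1$. Since $X$ is increasing, $\sigma_V-v\le2^{-1/2}-1/y$. Thus $\sigma_U\le3$ implies $wh\le\frac32+2^{-3/2}-\frac1{2y}$. By \eqref{h}, $(1-w)h\ge1-2^{-3/2}>0.64$, and hence $\Theta\ge\frac32$. Also $s/y^3\le0.4$, so $\frac12Dv\ge-bXs/(4y^3)\ge-0.1\,bX$. Therefore
\[
\tfrac12D\sigma_U\ge\tfrac23w\Theta-0.1\,bX,
\]
and we need $w\Theta>0.15\,bX$. This is clear if $w\ge0.1$.

Suppose that $w<0.1$. Since $R/s$ is increasing and $R(1)\ge\alpha_{J+1}/2$,
\[
\frac{w}{1-w}=\frac{R}{y-b}=\frac Rs\,X(y+b)\ge\alpha_{J+1}\,bX .
\]
The sequence $\alpha_{J+1}(J-0.6)^2$ increases over the integers $J\ge3$, because the ratio of consecutive terms is at least $\frac{2J+1}{2J+4}\cdot\frac{J+2}{J}>1$. Its first term is $\frac5{128}\cdot2.4^2=0.225$. Consequently
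\[
w\Theta=(1-w)^2h^2\frac{w}{1-w}\ge0.81\cdot0.225\,bX>0.15\,bX .\qedhere
\]
\end{proof}

\end{document}
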